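\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\cconv}{\overline{\rm conv}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\title{The isometry groups of renormings of a separable Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separable real Banach space. We prove that a bounded group $G\le GL(X)$ containing $-\Id$ is the full isometry group of an equivalent norm if and only if it contains every $T\in GL(X)$ such that $Tx$ and $T^{-1}x$ lie in the closed convex hull of $Gx$ for all $x$. No rotundity or discreteness assumption is needed, and the statement fails in density $\aleph_1$.

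It follows that the isometry groups of the renormings of $C([0,1])$ are, up to topological isomorphism, exactly the Polish groups with a non-trivial central involution. This answers the two universality questions of Ferenczi and Rosendal. We also characterise the groups which occur on $\ell_p$ and $L_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about two forms of one problem. Given a Banach space $X$, which subgroups of the group $GL(X)$ of automorphisms of $X$ are equal to the group $\Isom(X,\triple\cdot)$ of all surjective linear isometries of some equivalent norm? And which topological groups are isomorphic to such a subgroup? All spaces are real. Groups of operators carry the strong operator topology (\textsc{sot}), in which $\Isom(X)$ is a Polish group whenever $X$ is separable \cite{Kec}.

S. Bellenot \cite{Bel} showed that every separable space has an equivalent norm whose only isometries are $\pm\Id$, and K. Jarosz \cite{J} removed the separability assumption. Every finite subgroup of $GL(X)$ containing $-\Id$ is the isometry group of an equivalent norm. This is due to Y. Gordon and R. Loewy \cite{GL} in finite dimension and to V. Ferenczi and E. M. Galego \cite{FG} for separable $X$.

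We use the terminology of V. Ferenczi and C. Rosendal \cite{FR}. A \emph{representation} of a topological group $G$ on $X$ is a continuous homomorphism $\rho\colon G\to GL(X)$. It is \emph{bounded} if $\sup_g\norm{\rho(g)}<\infty$, and \emph{topologically faithful} if it is a homeomorphism onto its image.

\begin{defi}
A topologically faithful representation of $G$ on $X$ is a \emph{display} if its image is the isometry group of an equivalent norm. If there is one, $G$ is \emph{displayable} on $X$.
\end{defi}

Because of $-\Id$, a group displayable on a non-zero space has a non-trivial central involution, as noted by J. Stern \cite{St}. In the other direction, the main theorem of \cite{FR} says that a closed group $G$ of isometries of a separable space, with $-\Id\in G$, is the isometry group of an equivalent norm under two hypotheses. First, there is a normalised sequence $(x_n)$ with dense span such that each $x_n$ has a discrete orbit under the pointwise stabiliser of $x_0,\dots,x_{n-1}$. Second, the norm is locally uniformly rotund (LUR) near $x_0$. Ferenczi and Rosendal deduced that closed subgroups of $S_\infty$ with a non-trivial central involution are displayable on $c_0$, $\ell_p$, $L_p$ and $C([0,1])$. For each Polish group $G$, they also displayed $\{-1,1\}\times G$ on an Arens--Eells space depending on $G$. They asked whether one space can serve for all $G$, and whether every Polish group with a non-trivial central involution is displayable on some separable space.

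Both hypotheses of their main theorem are restrictive. The first forces $G$ to be totally disconnected. As for the second, invariant LUR norms, and even invariant strictly convex norms, often do not exist; see L. Antunes, V. Ferenczi, S. Grivaux and C. Rosendal \cite{AFGR} and S. Dantas and M. Doucha \cite{DD}. Among later work, T. Oikhberg and M. A. Tursi \cite{OT} realised each locally compact Polish group as the group of \emph{lattice} isometries of a renormed $C_0$-space, and M. C\'uth, M. Doucha and T. Titkos \cite{CDT} computed the isometry groups of further Arens--Eells spaces. The analogue of our first problem for proper metrics was solved by P. Niemiec \cite{N}.

We solve the first problem for all separable spaces. Our main result, Theorem \ref{main}, is that a bounded group $G\le GL(X)$ containing $-\Id$ is the isometry group of an equivalent norm if and only if it coincides with its \emph{hull}
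$$
\widehat G=\{T\in GL(X)\mid Tx,\,T^{-1}x\in\cconv(Gx)\text{ for all }x\in X\}.
$$
This follows from Theorem \ref{intersection}, by which any intersection of isometry groups of equivalent norms is again such a group. The renormings in \cite{Bel,FG,FR} add isolated extreme points to the unit ball. We instead mark level sets of ratios of seminorms by singular measures, which can be recognised in the second derivative of the new norm along line segments. This works whatever the geometry of the original ball. Separability, on the other hand, cannot be dropped (Theorem \ref{nonsep}).

For the second problem, we show that \emph{a topological group is displayable on $C([0,1])$ if and only if it is Polish and has a non-trivial central involution} (Theorem \ref{universal}). Both questions above therefore have a positive answer. Such a group is displayable on $\ell_p$, $1\le p<\infty$, or on $L_p$, $1<p<\infty$, exactly when it has a topologically faithful bounded representation there (Theorem \ref{lp}). If it is locally compact, it is displayable on Hilbert space and on every $L_p$, $1\le p<\infty$. A third question of \cite{FR}, on distinguished points, is answered negatively in Example \ref{dist}.

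\section{Displays: the hull of a bounded group}

In this section $X$ is any Banach space and $G\le GL(X)$ is a bounded group containing $-\Id$. The formula $\sup_{g\in G}\norm{gx}$ defines a $G$-invariant equivalent norm, so we may always take $G$ to consist of isometries. The next lemma is a variant of the argument by which E. Cowie \cite{C} related convex transitivity to unique maximality. The seminorms in its proof are also used in \cite{DD}.

\begin{lemma}\label{hull}
An operator $T\in GL(X)$ belongs to $\widehat G$ if and only if $p\circ T=p$ for every $G$-invariant continuous seminorm $p$. In particular, $\widehat G$ is a group, and if $G$ is the isometry group of an equivalent norm, then $G=\widehat G$.
\end{lemma}

\begin{proof}
If $p$ is such a seminorm, then $p\le p(x)$ on $\cconv(Gx)$. So for $T\in\widehat G$ we have $p\circ T\le p$ and $p\circ T^{-1}\le p$, whence $p\circ T=p$.

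Conversely, let $T$ preserve all these seminorms, and let $x^*\in X^*$. Since $-\Id\in G$, the function $p(x)=\sup_{g\in G}x^*(gx)$ is one of them. Hence $x^*(T^{\pm1}x)\le p(T^{\pm1}x)=\sup_{g}x^*(gx)$, and the Hahn--Banach theorem gives $T^{\pm1}x\in\cconv(Gx)$.
\end{proof}

Recall that a norm is LUR at $x$ if $\norm{x_n}\to\norm x$ and $\norm{x_n+x}\to2\norm x$ together imply $x_n\to x$.

\begin{lemma}\label{lur}
If a $G$-invariant equivalent norm is LUR at $x$, then $Tx\in\overline{Gx}$ for all $T\in\widehat G$.
\end{lemma}

\begin{proof}
By Lemma \ref{hull}, $T$ is an isometry, so the norm is LUR at $Tx$. Take $x^*$ with $\norm{x^*}\le1$ and $x^*(Tx)=\norm x$. As $Tx\in\cconv(Gx)$, there are $g_n\in G$ with $x^*(g_nx)\to\norm x$. Then $\norm{g_nx+Tx}\to2\norm x$, and so $g_nx\to Tx$.
\end{proof}

A point $x$ is \emph{distinguished} by $G$ if $\inf_{g\ne\Id}\norm{gx-x}>0$. It is asked in \cite[Section 7]{FR} whether, on a separable space, a countable bounded group which contains $-\Id$ and has a distinguished point must be the isometry group of an equivalent norm. A subgroup of index two in a group considered in \cite{AFGR} is a counterexample.

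\begin{ex}\label{dist}
On the space $c$ of convergent sequences, let $R_n$ change the sign of the $n$th coordinate, and let $G$ be generated by $-\Id$ and the products $R_mR_n$. Then $G$ is countable and has a distinguished point, but it is not the isometry group of any equivalent norm.
\end{ex}

\begin{proof}
Every $g\neq\Id$ moves $(1,1,\dots)$ by $2$. By parity, $R_0\notin G$. However, $R_0=R_0^{-1}$ and $\norm{R_0-\frac1n\sum_{k=1}^nR_0R_k}=2/n$ for all $n$, so $R_0\in\widehat G$.
\end{proof}

\section{Renormings which determine a family of seminorms}

We now prove that the condition $G=\widehat G$ is sufficient on separable spaces. We need some preparation on the real line.

\subsection{Thin Cantor sets}
In this section, measures are finite positive Borel measures on $\R$. A \emph{Lipschitz image} of $C\subseteq\R$ is a set $\phi(C)$ with $\phi\colon\R\to\R$ Lipschitz. Recall that a real Lipschitz function on a subset of $\R$ has a Lipschitz extension to $\R$.

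\begin{defi}
A compact set $C\subseteq\R$ is \emph{thin} for a measure $\nu$ if every Lipschitz image of $C$ is null for the non-atomic part of $\nu$.
\end{defi}

\begin{lemma}\label{thin}
Given countably many measures, a non-empty open interval $I$ and a Lebesgue null set $E$, there is a Cantor set $C\subseteq I\setminus E$ which is thin for all the given measures.
\end{lemma}

\begin{proof}
Add up the non-atomic parts, with small positive weights, to obtain one non-atomic measure $\nu$. Its distribution function is uniformly continuous. So for $n\ge1$ there is $0<\delta_n<1/n$ such that intervals of length at most $n\delta_n$ have $\nu$-measure at most $4^{-n}$.

The set $I\setminus E$ has positive Lebesgue measure, so it contains a non-empty compact perfect set $P$. Choose closed intervals $J_s$, indexed by the non-empty finite binary words, such that the interior of $J_s$ meets $P$, the length of $J_s$ is at most $\delta_{|s|}$, and $J_{s0},J_{s1}$ are disjoint subintervals of $J_s$. Then $C=\bigcap_n\bigcup_{|s|=n}J_s$ is a Cantor set contained in $P$. If $\phi$ is $L$-Lipschitz, then $\nu(\phi(C))\le2^n4^{-n}$ for all $n\ge L$.
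\end{proof}

\subsection{Seminorms along segments}
Let $X$ be a Banach space and write $u(x)=\norm x$. A \emph{segment} is a map $\sigma\colon[0,1]\to X\setminus\{0\}$ of the form $\sigma(s)=a+sb$. We write $f\sigma$ for $f\circ\sigma$, and
$$
f'(x;v)=\lim_{h\downarrow0}\frac{f(x+hv)-f(x)}h .
$$
If $q$ is a continuous seminorm, then $q\sigma$ is convex and Lipschitz. Let $\kappa(q,\sigma)$ be its second derivative, that is, the measure carried by $(0,1)$ such that
$$
\kappa(q,\sigma)\big((s_1,s_2]\big)=q'(\sigma(s_2);b)-q'(\sigma(s_1);b),\qquad0<s_1<s_2<1 .
$$
It depends only on the function $q\sigma$. If $q=\int q_t\,d\mu(t)$ for a measure $\mu$ and a measurable family of seminorms $q_t\le u$, then dominated convergence gives
\begin{equation}\label{add}
\kappa(q,\sigma)(J)=\int\kappa(q_t,\sigma)(J)\,d\mu(t)
\end{equation}
for all intervals $J=(s_1,s_2]$ as above. This applies in particular to series with summable positive weights.

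Fix a seminorm $p\le u$ and consider its \emph{ratio} $r=p/u\colon X\setminus\{0\}\to[0,1]$. It is Lipschitz along every segment, and
\begin{equation}\label{quot}
u(x)\,r'(x;v)=p'(x;v)-r(x)\,u'(x;v).
\end{equation}

\begin{defi}
A pair $(x,v)$ with $x\ne0$ is \emph{regular} for $r$ if $h\mapsto u(x+hv)$ and $h\mapsto p(x+hv)$ are differentiable at $0$ and $r'(x;v)\ne0$. The \emph{critical values} of $r$ on a segment $\sigma(s)=a+sb$ are the numbers $r(\sigma(s))$ for which $(\sigma(s),b)$ is not regular.
\end{defi}

\begin{lemma}\label{regular}
The function $(y,w)\mapsto r'(y;w)$ is continuous at every regular pair. The critical values of $r$ on a segment form a Lebesgue null set.
\end{lemma}

\begin{proof}
For $q\in\{u,p\}$ and $h>0$, convexity gives
$$
\frac{q(y)-q(y-hw)}h\le q'(y;w)\le\frac{q(y+hw)-q(y)}h .
$$
Both bounds are continuous in $(y,w)$, and at a regular pair they have the same limit as $h\to0$. So $u'$ and $p'$ are continuous there, and by \eqref{quot} so is $r'$.

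The convex functions $u\sigma$ and $p\sigma$ are differentiable off a countable set. Hence all but countably many critical values lie in the image under $r\sigma$ of $\{s\mid(r\sigma)'(s)=0\}$. This image is null by Sard's lemma for Lipschitz functions of one variable.
\end{proof}

The next lemma describes the building blocks of our norm.

\begin{lemma}\label{block}
Let $\mu$ be a probability measure carried by a compact set $C\subseteq(0,1)$ and put
$$
q(x)=\int\max\{p(x),t\norm x\}\,d\mu(t).
$$
Let $\sigma(s)=a+sb$ be a segment and $K=(r\sigma)^{-1}(C)$.
\begin{itemize}
\item[(a)] On the complement of $K$ we have $\kappa(q,\sigma)\le\kappa(u,\sigma)+\kappa(p,\sigma)$.
\item[(b)] If $C$ contains no critical value of $r$ on $\sigma$, then $K$ is covered by finitely many Lipschitz images of $C$.
\item[(c)] Suppose that $\inf_sr'(\sigma(s);b)>0$ and $C\subseteq\big(r\sigma(0),r\sigma(1)\big)$. Then $\phi=(r\sigma)^{-1}$ is bi-Lipschitz, and the image measure $\phi_*\mu$ is absolutely continuous with respect to $\kappa(q,\sigma)$.
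\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $J$ be a component of $(0,1)\setminus K$. Then $r\sigma(J)$ is an interval disjoint from $C$. If $t_0$ is one of its points, then on $J$
$$
q\sigma=\mu\big((0,t_0)\big)\,p\sigma+\Big(\int_{t>t_0}t\,d\mu(t)\Big)\,u\sigma ,
$$
and both coefficients are constants in $[0,1]$.

(b) By Lemma \ref{regular}, each point of $K$ lies in a relatively open subinterval of $[0,1]$ on which $r'(\sigma(s);b)$ has constant sign and is bounded away from $0$. On this interval $r\sigma$ has a Lipschitz inverse. Finitely many such intervals cover the compact set $K$.

(c) The Lipschitz function $r\sigma$ has derivative bounded below by a positive constant, so it is increasing and bi-Lipschitz. Fix $t\in C$ and put $s=\phi(t)\in(0,1)$ and $q_t=\max\{p,tu\}$. Then $q_t\sigma$ equals $t\,u\sigma$ on $[0,s]$ and $p\sigma$ on $[s,1]$. Its right derivative at $s$ is thus $p'(\sigma(s);b)$, while its left derivative is at most $t\,u'(\sigma(s);b)$. By \eqref{quot},
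$$
\kappa(q_t,\sigma)(\{s\})\ge u(\sigma(s))\,r'(\sigma(s);b)\ge\gamma,
$$
where $\gamma>0$ does not depend on $t$. Now \eqref{add} gives $\kappa(q,\sigma)\ge\gamma\,\phi_*\mu$ on half-open intervals, and hence on all Borel sets.
\end{proof}

\subsection{Intersections of isometry groups}

\begin{thm}\label{intersection}
Let $(X,\norm\cdot)$ be a separable Banach space, $\mathcal P$ any family of continuous seminorms on $X$, and $\epsilon>0$. There is a norm $\triple\cdot$ with $\norm\cdot\le\triple\cdot\le(1+\epsilon)\norm\cdot$ such that
$$
\Isom(X,\triple\cdot)=\{T\in\Isom(X,\norm\cdot)\mid p\circ T=p\text{ for all }p\in\mathcal P\}.
$$
\end{thm}

\begin{proof}
We may assume that $\dim X\ge2$, that $u=\norm\cdot$ belongs to $\mathcal P$ and, after rescaling, that $p\le u$ for all $p\in\mathcal P$. Fix a countable dense set $D\subseteq X$. On $\mathcal P$, pointwise convergence on $X$ is the same as pointwise convergence on $D$, so $\mathcal P$ has a countable pointwise dense subfamily. An operator preserving each member of this subfamily preserves each member of $\mathcal P$. We may therefore assume that $\mathcal P$ is countable.

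Let $\mathcal S$ be the countable set of segments $s\mapsto a+sb$ with $a,b\in D$. Let $E$ be the set of all critical values of the ratios $p/u$, $p\in\mathcal P$, on segments in $\mathcal S$. By Lemma \ref{regular}, $E$ is Lebesgue null. Enumerate as $(p_j,I_j)_{j\ge1}$ all pairs consisting of an element of $\mathcal P$ and a non-empty open subinterval of $(0,1)$ with rational endpoints, and put $r_j=p_j/u$.

We define Cantor sets $C_j$, measures $\mu_j$ and norms $q_j\le u$ by induction. At step $j$, Lemma \ref{thin} provides a Cantor set $C_j\subseteq I_j\setminus E$ which is thin for all the measures
\begin{equation}\label{list}
\mu_i,\qquad\kappa(q_i,\tau),\qquad\kappa(p,\tau)\qquad\quad(i<j,\ \tau\in\mathcal S,\ p\in\mathcal P).
\end{equation}
Let $\mu_j$ be a non-atomic probability measure carried by $C_j$, and let
$$
q_j(x)=\int\max\{p_j(x),t\norm x\}\,d\mu_j(t).
$$
The new norm, which we denote by $N$ in this proof, is
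$$
N=u+\epsilon\sum_{j\ge1}2^{-j}q_j .
$$
Clearly $u\le N\le(1+\epsilon)u$, and an operator preserving each member of $\mathcal P$ preserves $N$. By \eqref{add}, for every segment $\sigma$,
\begin{equation}\label{sum}
\kappa(N,\sigma)=\kappa(u,\sigma)+\epsilon\sum_j2^{-j}\kappa(q_j,\sigma).
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{Let $\tau\in\mathcal S$ and let $\phi\colon C_j\to(0,1)$ be a bi-Lipschitz embedding. If $\phi_*\mu_j$ is absolutely continuous with respect to $\kappa(N,\tau)$, then $r_j\tau$ takes a value in $C_j$.}
\medskip

Put $\lambda=\phi_*\mu_j$ and $K_i=(r_i\tau)^{-1}(C_i)$, and suppose that $K_j=\emptyset$. Let $\psi\colon\R\to\R$ be a Lipschitz extension of $\phi^{-1}$. For $i>j$, Lemma \ref{block}(b) shows that $\psi(K_i)$ is covered by finitely many Lipschitz images of $C_i$. As $C_i$ is thin for the non-atomic measure $\mu_j$, we get $\lambda(K_i)\le\mu_j(\psi(K_i))=0$.

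Let $A$ be the countable set of all atoms of the measures $\kappa(p,\tau)$, $p\in\mathcal P$, and $\kappa(q_i,\tau)$, $i<j$. Since $\lambda$ is non-atomic, the Borel set
$$
M=\phi(C_j)\setminus\Big(A\cup\bigcup_{i\ge j}K_i\Big)
$$
has $\lambda(M)=1$. On the other hand, $C_j$ is thin for the measures \eqref{list}. So $M$ is null for $\kappa(q_i,\tau)$ when $i<j$, and for $\kappa(p,\tau)$ when $p\in\mathcal P$, including $p=u$. For $i\ge j$, the set $M$ misses $K_i$, so by Lemma \ref{block}(a) it is null for $\kappa(q_i,\tau)$ too. By \eqref{sum}, $\kappa(N,\tau)(M)=0$. This contradicts absolute continuity and proves the claim.

Now fix $p\in\mathcal P$, with ratio $r=p/u$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $T\in\Isom(X,N)$ and $(x,v)$ is regular for $r$, then $r(Tx)=r(x)$.}
\medskip

Replacing $v$ by $-v$ if necessary, assume that $r'(x;v)>0$. Let $\eta>0$. By Lemma \ref{regular}, there are $\gamma>0$, an open ball $U\ni x$ not containing $0$ and an open set $V\ni v$ such that
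$$
r'(y;w)\ge\gamma,\qquad|r(y)-r(x)|<\eta,\qquad|r(Ty)-r(Tx)|<\eta
$$
for all $y\in U$ and $w\in V$. Pick $h>0$ with $x+hv\in U$. In the dense set $T^{-1}D$, choose $a$ and $b$ so close to $x$ and $hv$ that $a,a+b\in U$ and $b/h\in V$. The segment $\sigma(s)=a+sb$ lies in $U$ and satisfies $r'(\sigma(s);b)\ge h\gamma$, and the segment $\tau=T\sigma$ belongs to $\mathcal S$.

Choose $j$ with $p_j=p$ and $I_j\subseteq\big(r\sigma(0),r\sigma(1)\big)$, and let $\phi=(r\sigma)^{-1}$. By Lemma \ref{block}(c) and \eqref{sum}, $\phi_*\mu_j$ is absolutely continuous with respect to $\kappa(N,\sigma)$. This measure equals $\kappa(N,\tau)$, because $N\sigma=N\tau$. By Claim 1, there is $y\in U$ with $r(Ty)\in C_j\subseteq r(U)$. Hence $|r(Tx)-r(x)|<2\eta$. As $\eta$ was arbitrary, the claim follows.

\medskip
\noindent\textbf{Claim 3.} \emph{If $T\in\Isom(X,N)$, then $r\circ T=r$ on $X\setminus\{0\}$.}
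\medskip

Let $f=r\circ T-r$, and let $\sigma$ be a segment contained in the open set $W=\{f\ne0\}$. By Claim 2 for $T$, all values of $r$ on $\sigma$ are critical. By Claim 2 for $T^{-1}$, so are all values of $r$ on $T\sigma$. The ranges of $r\sigma$ and $rT\sigma$ are thus intervals of measure zero, that is, points. So $f$ is locally constant on $W$, and for $d\ne0$ the set $f^{-1}(d)$ is open and closed in the connected space $X\setminus\{0\}$. If it were non-empty, we would have $r\circ T=r+d$ everywhere. This is impossible, since $r\circ T$ and $r$ have the same bounded range. The claim is proved.

\medskip
Finally, for $x\ne0$ we have
$$
N(x)=\norm x\Big(1+\epsilon\sum_j2^{-j}\int\max\{r_j(x),t\}\,d\mu_j(t)\Big).
$$
By Claim 3, every $T\in\Isom(X,N)$ preserves the second factor. Hence it preserves $\norm\cdot$, and therefore also each $p_j=r_ju$.
\end{proof}

\subsection{The characterisation of displays}

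\begin{thm}\label{main}
Let $X$ be a separable Banach space and $G\le GL(X)$ a bounded group containing $-\Id$. For every $G$-invariant equivalent norm $\norm\cdot$ and every $\epsilon>0$, there is a norm $\triple\cdot$ with $\norm\cdot\le\triple\cdot\le(1+\epsilon)\norm\cdot$ and
$$
\Isom(X,\triple\cdot)=\widehat G .
$$
In particular, $G$ is the isometry group of an equivalent norm if and only if $G=\widehat G$.
\end{thm}

\begin{proof}
Apply Theorem \ref{intersection} to the family of all $G$-invariant continuous seminorms, and use Lemma \ref{hull}.
\end{proof}

In the presence of rotundity the convex hulls can be dropped. By a theorem of G. Lancien \cite{L}, the hypothesis of the next corollary holds for every bounded group on a separable space with the Radon--Nikodym property.

\begin{cor}
Let $X$ and $G$ be as in Theorem \ref{main}, and suppose that $X$ has a $G$-invariant equivalent LUR norm. Then $G$ is the isometry group of an equivalent norm if and only if it contains every $T\in GL(X)$ such that $Tx\in\overline{Gx}$ for all $x$.
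\end{cor}

\begin{proof}
Elements of $\widehat G$ have this property by Lemma \ref{lur}. Conversely, $Tx\in\overline{Gx}$ implies $x\in\overline{GTx}$, so any $T$ with this property belongs to $\widehat G$.
\end{proof}

Let us check that Theorem \ref{main} contains the main theorem of \cite{FR}. Let $G$ and $(x_n)$ satisfy the hypotheses recalled in the introduction, let $G_n$ be the pointwise stabiliser of $x_0,\dots,x_{n-1}$, and let $T\in\widehat G$. As $G$ is closed, it suffices to show by induction that $T$ agrees on $x_0,\dots,x_n$ with an element of $G$. We may assume that $T$ fixes $x_0,\dots,x_{n-1}$. Choose $0<\alpha<1$ so that the orbits $G_kx_k$, $k\le n$, are $\alpha$-separated. For small $0<\delta<\alpha/5$, Lemma \ref{lur} applies to $y=\sum_{k\le n}\delta^kx_k$ and gives $g\in G$ with $\norm{gy-Ty}<\delta^{n+1}$. If there were a least $k<n$ with $gx_k\ne x_k$, we would have $\norm{gy-Ty}\ge\alpha\delta^k-4\delta^{k+1}>\delta^{k+1}$. So $g\in G_n$ and $\norm{gx_n-Tx_n}<\delta$. Letting $\delta\to0$, we see that $Tx_n$ lies in the closed set $G_nx_n$, as required.

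\section{Diagonal representations and the spaces $\ell_p$ and $L_p$}

\subsection{Weakly closed groups}
To display an abstract group, we must find a representation whose image equals its hull. In \cite{FR}, discrete groups are displayed by letting them act diagonally on a finite power of the space. We use infinite powers, for which the hull is controlled by the weak operator topology (\textsc{wot}).

\begin{defi}
A bounded group $G\le GL(X)$ is \emph{weakly closed} if it contains every $T\in GL(X)$ such that both $T$ and $T^{-1}$ lie in the \textsc{wot}-closure of $G$.
\end{defi}

Closed convex sets are weakly closed, so by Lemma \ref{hull} the isometry group of an equivalent norm is weakly closed. Following M. Megrelishvili \cite{M}, call $G$ \emph{light} if \textsc{wot} and \textsc{sot} agree on $G$. He proved that every bounded group on a space with the point of continuity property is light. This covers reflexive spaces and $\ell_1$.

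\begin{lemma}\label{light}
A light bounded group $G$ which is \textsc{sot}-closed in $GL(X)$ is weakly closed.
\end{lemma}

\begin{proof}
Assume that $G$ consists of isometries, and let $T$ and $T^{-1}$ lie in its \textsc{wot}-closure. Fix a finite set $F\subseteq X$ and $\eta>0$. There is a \textsc{wot}-open set of operators $W\ni\Id$ such that $\norm{gx-x}\le\eta$ for all $g\in G\cap W$ and $x\in F$. Multiplication is separately \textsc{wot}-continuous, so $hT\in W$ for some $h\in G$. Moreover $hT$ lies in the \textsc{wot}-closure of $G$, and hence in that of $G\cap W$. Therefore $\norm{Tx-h^{-1}x}=\norm{hTx-x}\le\eta$ for $x\in F$. Thus $T$ is in the \textsc{sot}-closure of $G$.
\end{proof}

The next proof relies on the classical fact that surjective isometries are extreme contractions, which is also exploited in \cite{DD}.

\begin{prop}\label{diag}
Let $X$ be separable and let $G\le GL(X)$ be a weakly closed bounded group containing $-\Id$. Then the diagonal representation $g(x_n)_n=(gx_n)_n$ is a display of $G$ on $c_0(X)$ and on $\ell_p(X)$, $1\le p<\infty$.
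\end{prop}

\begin{proof}
Assume that $G$ consists of isometries. The diagonal representation is then isometric and topologically faithful. Let $S$ belong to the hull of its image. By Theorem \ref{main}, it is enough to show that $S$ belongs to the image.

The operators $S$ and $S^{-1}$ leave invariant every closed $G$-invariant subspace. This applies to each coordinate copy of $X$, and to the diagonal of the sum of any two of them. Hence $S(x_n)_n=(Tx_n)_n$ for a single $T\in GL(X)$, which is an isometry by Lemma \ref{hull}. Applying the definition of the hull to the vectors $(x_0,\dots,x_n,0,0,\dots)$, we see that $T$ and $T^{-1}$ lie in the \textsc{sot}-closure of ${\rm conv}(G)$.

The unit ball $\mathcal B$ of the space of operators on $X^*$ is compact in the locally convex topology defined by the functionals $A\mapsto(Ax^*)(x)$. We check that $T^*$ is an extreme point of $\mathcal B$. Suppose that $\norm{T^*\pm A}\le1$, and let $e$ be an extreme point of $B_{X^{**}}$. Then $T^{**}e$ is also extreme and $T^{**}e\pm A^*e\in B_{X^{**}}$, so $A^*e=0$. Since $A^*$ is weak$^*$ continuous, the Krein--Milman theorem gives $A=0$.

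It follows that $T^*$ is an extreme point of the closed convex hull of $\{g^*\mid g\in G\}$ in $\mathcal B$. By Milman's converse to the Krein--Milman theorem, $T^*$ is in the closure of $\{g^*\mid g\in G\}$. This means that $T$ is in the \textsc{wot}-closure of $G$. The same argument applies to $T^{-1}$, so $T\in G$.
\end{proof}

Call $X$ \emph{self-similar} if it is isomorphic to $c_0(X)$ or to $\ell_p(X)$ for some $1\le p<\infty$. The spaces $c_0$, $C([0,1])$, $\ell_p$ and $L_p$, $1\le p<\infty$, are self-similar.

\begin{cor}\label{criterion}
Let $X$ be separable and self-similar. A topological group is displayable on $X$ if and only if it is topologically isomorphic to a weakly closed bounded subgroup of $GL(X)$ containing $-\Id$. In particular, a Polish group is displayable on $X$ if it has a topologically faithful bounded representation on $X$ whose image is light and contains $-\Id$.
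\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{diag}. For the second, choose an invariant norm. The image is a Polish subgroup of the Polish group $\Isom(X)$, hence closed in it and in $GL(X)$. So Lemma \ref{light} applies.
\end{proof}

\subsection{Displays on $\ell_p$ and $L_p$}
We shall use Pe\l czy\'nski's decomposition method in the following form \cite[Section 2.2]{AK}: if $X$ is self-similar, and each of $X$ and $Y$ is isomorphic to a complemented subspace of the other, then $X$ and $Y$ are isomorphic.

\begin{thm}\label{lp}
Let $X$ be $\ell_p$, $1\le p<\infty$, or $L_p$, $1<p<\infty$. A topological group is displayable on $X$ if and only if it is Polish, has a non-trivial central involution, and has a topologically faithful bounded representation on $X$.
\end{thm}

\begin{proof}
The conditions are clearly necessary. Conversely, let $\pi$ be such a representation of a Polish group $G$, and let $z$ be a non-trivial central involution. We need a representation which sends $z$ to $-\Id$.

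Write $X=L_p(\Omega)$, with $\Omega=\N$ or $[0,1]$. By Fubini's theorem, $\pi\otimes\pi$ is a bounded representation on $L_p(\Omega^2)$. So $G$ acts by $\pi\oplus(\pi\otimes\pi)$ on $L_p(\Omega)\oplus_pL_p(\Omega^2)\simeq X$. Let $E$ be the eigenspace of $z$ in this sum for the eigenvalue $-1$. It is complemented, and it is invariant because $z$ is central.

We claim that the representation on $E$ is topologically faithful. Decompose $X=X_+\oplus X_-$ into the eigenspaces of $\pi(z)$. Since $\pi(z)\ne\Id$, there is a unit vector $e\in X_-$, and $E$ contains both $X_-$ and $e\otimes X_+$. Suppose that $g_n\to\Id$ pointwise on $E$. Then $\pi(g_n)\to\Id$ pointwise on $X_-$, and for $y\in X_+$,
$$
\norm{\pi(g_n)y-y}\le\norm{e-\pi(g_n)e}\,\norm{\pi(g_n)y}+\norm{\pi(g_n)e\otimes\pi(g_n)y-e\otimes y}\to0 .
$$
So $\pi(g_n)\to\Id$ and $g_n\to1$, which proves the claim.

Now let $G$ act pointwise on $Y=L_p(\Omega;E)$. This representation is bounded and topologically faithful, and sends $z$ to $-\Id$. The space $Y$ contains a complemented copy of $X$ and is isomorphic to a complemented subspace of $L_p(\Omega;X)\simeq X$, so $Y\simeq X$. The image of $G$ is light by Megrelishvili's theorem, and Corollary \ref{criterion} applies.
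\end{proof}

\begin{cor}\label{unitary}
Every closed subgroup of the orthogonal group of $\ell_2$ with a non-trivial central involution is displayable on $L_p$ for all $1\le p<\infty$. In particular, this holds for every locally compact Polish group with a non-trivial central involution.
\end{cor}

\begin{proof}
The preceding construction, applied with $p=2$ to an orthogonal representation, realises $G$ as a group of orthogonal operators on $\ell_2$ containing $-\Id$. We use the standard Gaussian construction. Let $\gamma$ be the standard Gaussian product measure on $\R^\N$, and put $W_h(\omega)=\sum h_n\omega_n$ for $h\in\ell_2$. The formula
$$
g\cdot F(W_{h_1},\dots,W_{h_n})=F(W_{gh_1},\dots,W_{gh_n}),
$$
for $F$ bounded and Lipschitz, extends to an isometric representation of $G$ on $L_p(\gamma)$. The subspace $E$ of odd functions is invariant and isometric to $L_p$, and $-\Id$ acts on it as $-\Id$.

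The map $h\mapsto W_h$ is an equivariant isomorphic embedding of $\ell_2$ into $E$. So if a net $g_i$ converges to $g\in G$ in \textsc{wot} on $E$, it does so on $\ell_2$, and therefore $g_i\to g$ in $G$. The representation on $E$ is thus topologically faithful with light image, and Corollary \ref{criterion} applies. Finally, a locally compact Polish group embeds as a closed subgroup of the orthogonal group by its regular representation.
\end{proof}

\section{Polish groups and the universality of $C([0,1])$}

On $C([0,1])$ no representability hypothesis is needed. We start from the action of a group on its uniformly continuous functions, which goes back to S. Teleman \cite{T}.

\begin{thm}\label{universal}
A topological group is displayable on $C([0,1])$ if and only if it is Polish and has a non-trivial central involution. The display may be chosen to send any given such involution to $-\Id$.
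\end{thm}

\begin{proof}
Only sufficiency needs proof. Let $G$ be Polish and $z\ne1$ a central involution. Take a compatible right-invariant metric $d$ on $G$. After scaling and truncating, we may assume that $d\le1$ and $d(1,z)=1$. Let $G$ act on $\ell_\infty(G)$ by $(ga)(x)=a(g^{-1}x)$, and put
$$
f(x)=d(x,z)-d(x,1).
$$
Right invariance gives $f(zx)=f(xz)=-f(x)$ and $\norm{gf-f}_\infty\le2d(g,1)$.

Let $A$ be the closed unital subalgebra of $\ell_\infty(G)$ generated by the orbit $Gf$. It is separable and invariant, and $G$ acts on it by an isometric representation. As a separable closed unital subalgebra of $\ell_\infty(G)$, it is isometric to $C(K)$ for some compact metrisable $K$. The subspace $E=\{a\in A\mid za=-a\}$ is invariant and complemented, and contains $f$.

Let $G$ act pointwise on $Y=C([0,1];E)$. This is an isometric representation sending $z$ to $-\Id$, and $E$ sits in $Y$ as the invariant subspace of constant functions. Suppose that a net $g_i$ converges to $g\in G$ in \textsc{wot} on $Y$. Then $g_if\to gf$ weakly in $E$. Evaluating at the point $g$, we obtain
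$$
1-d(g_i^{-1}g,1)\ge f(g_i^{-1}g)\longrightarrow f(1)=1,
$$
so $g_i\to g$ in $G$. The representation is therefore topologically faithful with light image.

The space $Y$ contains a complemented copy of $C([0,1])$, since $E\neq\{0\}$. It is complemented in $C([0,1];A)=C([0,1]\times K)$, which is isomorphic to $C([0,1])$ by Milutin's theorem \cite[Section 4.4]{AK}. By the decomposition method, $Y\simeq C([0,1])$. Now Corollary \ref{criterion} applies. The resulting display is the diagonal representation on $c_0(Y)\simeq C([0,1])$, which sends $z$ to $-\Id$.
\end{proof}

When the involution splits off as a direct factor, many other spaces will do.

\begin{cor}
Let $X$ be a separable Banach space containing an isomorphic copy of $C([0,1])$. Then $\{-1,1\}\times G$ is displayable on $X$ for every Polish group $G$.
\end{cor}

\begin{proof}
By a theorem of A. Pe\l czy\'nski \cite{P}, such a space contains a complemented copy of $C([0,1])$, say $X\simeq C([0,1])\oplus Z$. Let $H=\{-1,1\}\times G$, and let $\chi\colon H\to\{-1,1\}$ be the first projection. Take the space $Y$ of the preceding proof for $H$ and $z=(-1,1)$, and let $H$ act on $Y\oplus\R$, by $\chi$ on the second summand. The image is still light, so the diagonal representation on $V=c_0(Y\oplus\R)\simeq C([0,1])$ is a display. Moreover, $V$ contains a vector $v\ne0$ with $hv=\chi(h)v$ for all $h\in H$.

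Let $H$ act on $V\oplus Z\simeq X$, by $\chi$ on $Z$, and let $T$ belong to the hull. Then $T$ restricts to an element of the hull on $V$, so it agrees on $V$ with some $h\in H$. Every non-zero vector of $\R v\oplus Z$ is an eigenvector of $T$. Hence $T$ is a scalar on this subspace, and evaluation at $v$ shows that the scalar is $\chi(h)$. So $T=h$, and Theorem \ref{main} applies.
\end{proof}

\section{A non-separable counterexample}

For $G=\{\pm\Id\}$, Theorem \ref{main} is Bellenot's theorem, which holds in all Banach spaces by \cite{J}. For general $G$, separability is essential.

\begin{thm}\label{nonsep}
There are a Banach space $X$ of density $\aleph_1$ and a group $G\le\Isom(X)$ which is an intersection of isometry groups of equivalent norms, so that $G=\widehat G$, but which is not the isometry group of any equivalent norm.
\end{thm}

\begin{proof}
Let $L$ be the set of non-empty finite sequences
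$$
s=\big((\alpha_1,i_1,n_1),\dots,(\alpha_k,i_k,n_k)\big)
$$
in $\omega_1\times\{0,1\}\times\N$ with $\alpha_1>\dots>\alpha_k$. The \emph{type} of $s$ is $(\alpha_k,i_k)$, and its \emph{rank} is $\alpha_k$. The \emph{cone} $[s]$ consists of $s$ and all its extensions in $L$. Let $X_0\subseteq\ell_\infty(L)$ be the span of the indicator functions of cones, and let $X$ be its closure, which has density $\aleph_1$. Define
$$
p_{\alpha,i}(f)=\sup\{|f(s)|\mid s\text{ has type }(\alpha,i)\},
$$
and let $G$ be the intersection of the isometry groups of $\norm\cdot_\infty$ and of all the norms $\norm\cdot_\infty+p_{\alpha,i}$. By Lemma \ref{hull}, $G=\widehat G$.

A \emph{cell} is a set $[s]\setminus([t_1]\cup\dots\cup[t_m])$, where $m\ge0$ and the $t_l$ are immediate extensions of $s$. We call $s$ its \emph{root}, and the \emph{rank} of the cell is that of $s$. Its \emph{shape} is the type of $s$ together with the set of last entries of the $t_l$. For each $\gamma<\omega_1$, there are only countably many shapes of rank at most $\gamma$.

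Any finitely many elements of $X_0$ are linear combinations of the indicators of one finite family of disjoint cells. Indeed, close the set of roots of the cones involved under non-empty initial segments, obtaining a finite set $F$, and remove from each $[s]$, $s\in F$, the cones of the immediate extensions of $s$ in $F$.

Two cells of the same shape are in a canonical type-preserving bijection, given by replacing one root by the other. A cone meets a cell in the empty set, in the whole cell, or in a cone contained in the cell. It follows that changing the sign of functions on a cell defines an element of $G$, and so does exchanging two disjoint cells of the same shape. Consequently, any $G$-invariant equivalent norm $N$ has the following properties.
\begin{itemize}
\item[(i)] If $f,f'\in X_0$ and $|f|\le|f'|$, then $N(f)\le N(f')$.
\item[(ii)] For disjoint cells $A_1,\dots,A_n$, the number $N(\sum a_k\one_{A_k})$ depends only on the list of pairs $(a_k,\text{shape of }A_k)$.
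\end{itemize}
Property (i) follows from sign changes and convexity. For (ii), two families with the same shapes can both be exchanged with a third one, whose roots are distinct sequences of length one which are not initial segments of any root in the first two families.

For $\alpha<\omega_1$, let $T_\alpha$ be the isometric involution of $X$ induced by replacing each entry $(\alpha,i,n)$ by $(\alpha,1-i,n)$. It does not preserve $p_{\alpha,0}$, so $T_\alpha\notin G$. It maps cells to cells of the same rank, and preserves the shape of cells of rank less than $\alpha$. We finish by showing that every $G$-invariant equivalent norm $N$ is preserved by some $T_\alpha$.

Suppose not. For each $\alpha$ we can then find a rational number $c_\alpha$ and a function $f_\alpha=\sum a_k\one_{A_k}$, with disjoint cells and rational coefficients, such that
$$
N(f_\alpha)<c_\alpha<N(T_\alpha f_\alpha).
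$$
Let $\Lambda_\alpha$ be the list of pairs $(a_k,\text{shape of }A_k)$ for the cells of rank less than $\alpha$. Let $m_\alpha$ be the maximum of $|a_k|$ over the other cells, or $0$ if there are none. For $\alpha>0$, the ranks in $\Lambda_\alpha$ are bounded by an ordinal smaller than $\alpha$. By the pressing down lemma, one bound works for uncountably many $\alpha$. Hence $(\Lambda_\alpha,m_\alpha,c_\alpha)$ has a constant value $(\Lambda,m,c)$ on an uncountable set. Pick $\alpha$ in this set, and then $\beta$ in this set larger than the ranks of all cells of $f_\alpha$.

Write $T_\alpha f_\alpha=v+\sum_lb_l\one_{B_l}$, where $v$ is the part on cells of rank less than $\alpha$. Then $v$ has list $\Lambda$, the $B_l$ have rank less than $\beta$, and $|b_l|\le m$. Let $w$ be the part of $f_\beta$ on cells of rank less than $\beta$; it also has list $\Lambda$. If $m=0$, then $N(T_\alpha f_\alpha)=N(v)=N(w)=N(f_\beta)$ by (ii). If $m>0$, then $|f_\beta|=m$ on a cell $A$ of rank at least $\beta$, disjoint from the cells of $w$. The cell $A$ contains infinitely many disjoint cones with roots of any prescribed type of rank less than $\beta$. So it contains disjoint cells $B_l'$ with the same shapes as the $B_l$. By (ii) and (i),
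$$
N(T_\alpha f_\alpha)=N\Big(w+\sum_lb_l\one_{B'_l}\Big)\le N(f_\beta).
$$
In both cases $c<N(T_\alpha f_\alpha)\le N(f_\beta)<c$, a contradiction.
\end{proof}

\section{Comments and open questions}

\subsection{Complex and non-separable spaces}
Suppose that $X$ is a separable complex space and that $\norm\cdot$ and the members of $\mathcal P$ are complex seminorms. Then the norm constructed in Theorem \ref{intersection} is a complex norm. So Theorems \ref{intersection} and \ref{main} also hold for complex linear isometries, with $G$ required to contain the unimodular scalars.

Theorem \ref{nonsep} uses uncountably many norms, and we do not know whether two would suffice.

\begin{quest}
On an arbitrary Banach space, is the intersection of the isometry groups of two equivalent norms the isometry group of an equivalent norm?
\end{quest}

\subsection{Displays on the classical spaces}
The spaces $c_0$ and $L_1$ carry bounded groups which are not light \cite{AFGR}. Corollary \ref{criterion} characterises the groups displayable on them, but our proof of the simpler criterion in Theorem \ref{lp} does not apply.

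\begin{quest}
Does Theorem \ref{lp} hold for $c_0$ and for $L_1$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics \textbf{233}, Springer, New York, 2006.

\bibitem{AFGR} L. Antunes, V. Ferenczi, S. Grivaux and C. Rosendal, \emph{Light groups of isomorphisms of Banach spaces and invariant LUR renormings}, Pacific J. Math. \textbf{301} (2019), 31--54; arXiv:1711.03482.

\bibitem{Bel} S. Bellenot, \emph{Banach spaces with trivial isometries}, Israel J. Math. \textbf{56} (1986), 89--96.

\bibitem{C} E. Cowie, \emph{A note on uniquely maximal Banach spaces}, Proc. Edinburgh Math. Soc. \textbf{26} (1983), 85--87.

\bibitem{CDT} M. C\'uth, M. Doucha and T. Titkos, \emph{Isometries of Lipschitz-free Banach spaces}, J. London Math. Soc. \textbf{110} (2024), e70000.

\bibitem{DD} S. Dantas and M. Doucha, \emph{Strongly Choquet-Deny groups and invariant strictly convex renormings}, arXiv:2610.23584.

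\bibitem{FG} V. Ferenczi and E. M. Galego, \emph{Countable groups of isometries on Banach spaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4385--4431.

\bibitem{FR} V. Ferenczi and C. Rosendal, \emph{Displaying Polish groups on separable Banach spaces}, Extracta Math. \textbf{26} (2011), 195--233; arXiv:1110.2970.

\bibitem{GL} Y. Gordon and R. Loewy, \emph{Uniqueness of $(\Delta)$ bases and isometries of Banach spaces}, Math. Ann. \textbf{241} (1979), 159--180.

\bibitem{J} K. Jarosz, \emph{Any Banach space has an equivalent norm with trivial isometries}, Israel J. Math. \textbf{64} (1988), 49--56.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics \textbf{156}, Springer, New York, 1995.

\bibitem{L} G. Lancien, \emph{Dentability indices and locally uniformly convex renormings}, Rocky Mountain J. Math. \textbf{23} (1993), 635--647.

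\bibitem{M} M. Megrelishvili, \emph{Operator topologies and reflexive representability}, Nuclear groups and Lie groups (Madrid, 1999), Res. Exp. Math. \textbf{24}, Heldermann, Lemgo, 2001, 197--208.

\bibitem{N} P. Niemiec, \emph{Isometry groups of proper metric spaces}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2597--2623.

\bibitem{OT} T. Oikhberg and M. A. Tursi, \emph{Lattice renormings of $C_0(X)$ spaces}, arXiv:2405.11148.

\bibitem{P} A. Pe\l czy\'nski, \emph{On $C(S)$-subspaces of separable Banach spaces}, Studia Math. \textbf{31} (1968), 513--522.

\bibitem{St} J. Stern, \emph{Le groupe des isom\'etries d'un espace de Banach}, Studia Math. \textbf{64} (1979), 139--149.

\bibitem{T} S. Teleman, \emph{Sur la repr\'esentation lin\'eaire des groupes topologiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{74} (1957), 319--339.

\end{thebibliography}
\end{document}
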